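# Short proofs of the Song–Xiao–Yuan theorems on the Brownian sheet matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Xiao and Yuan derived a stochastic partial differential equation (SPDE) for the eigenvalues of a symmetric matrix of Brownian sheets. They also proved tightness and convergence of the empirical spectral measures, and found PDEs for the limit. We give short, self-contained proofs of all these results. The SPDE reduces to the ordinary chain rule, and the limit theorem to one Grönwall inequality. We use no Green formula, Itô formula or random matrix limit theorem as an input. The convergence we obtain is almost sure and needs no norm bound on the initial matrices.

## 1. Results and previous work

### Notation

Give the real symmetric $d\times d$ matrices the inner product $\frac12\operatorname{Tr}(YZ)$. The orthonormal basis
$$E_{kl}=e_ke_l^{\mathsf T}+e_le_k^{\mathsf T}\quad(k<l),\qquad E_{kk}=\sqrt2\,e_ke_k^{\mathsf T}$$
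identifies this space with $\mathbb R^m$, where $m=d(d+1)/2$. Write $\partial_1,\dots,\partial_m$ for the partial derivatives and $\mathcal A=\frac12\Delta$. The eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ are regarded as functions on $\mathbb R^m$.

Let $B=(B_1,\dots,B_m)$ consist of independent standard Brownian sheets on $R=[0,S]\times[0,T]$. The *Brownian sheet matrix* is
$$X(s,t)=X_0+B(s,t),$$
where $X_0$ is deterministic. As in [SXY], put
$$J_{ab}(s,t)=\int_0^sB_a(r,t)\,B_b(dr,t)-\iint_{[0,s]\times[0,t]}B_a\,dB_b. \tag{1}$$
For a function $F$ of the matrix, put
$$I(F)=\sum_a\iint_R\partial_aF\,dB_a+\sum_{a,b}\iint_R\partial_a\partial_bF\,dJ_{ab}+\sum_a\iint_R\partial_a\mathcal AF\,\big(t\,B_a(s,dt)\,ds+s\,B_a(ds,t)\,dt\big).$$
All integrands are evaluated at $X(s,t)$. Section 3 gives the definitions of the integrals.

Let
$$L_d(s,t)=\frac1d\sum_i\delta_{\lambda_i(X(s,t))/\sqrt d}.$$
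Here $X_0$ depends on $d$, and the matrices of different sizes may be coupled in any way. The space $\mathcal P(\mathbb R)$ of probability measures carries the weak topology. We write $\langle f,\alpha\rangle=\int f\,d\alpha$ and $G_\alpha(z)=\int(z-x)^{-1}\alpha(dx)$. The centred semicircle law of variance $v$ is $\sigma_v$, with $\sigma_0=\delta_0$.

### The theorems

**Theorem 1 (the SPDE).** Let $\Omega_i$ be the event that $\lambda_i(X(p))$ is a simple eigenvalue for every $p\in R$. Almost surely on $\Omega_i$,
$$\lambda_i(X(S,T))-\lambda_i(X_0)=I(\lambda_i)+\sum_{j\ne i}\iint_R\left(\frac1{\lambda_i-\lambda_j}+\frac{2st}{(\lambda_i-\lambda_j)^3}\right)ds\,dt .$$

**Theorem 2 (tightness and convergence).**

(a) Suppose that $\sup_d\langle\varphi,L_d(0,0)\rangle<\infty$ for some Lipschitz function $\varphi\ge0$ with $\varphi(x)\to\infty$ as $|x|\to\infty$. Then $(L_d)$ is tight in $C(R,\mathcal P(\mathbb R))$.

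(b) Suppose that $L_d(0,0)\to\mu_0$ in $\mathcal P(\mathbb R)$. Then almost surely $L_d\to\mu$ in $C(R,\mathcal P(\mathbb R))$, where $\mu(s,t)$ is the free convolution $\mu_0\boxplus\sigma_{st}$.

**Theorem 3 (the limit equations).** Let $\mu_0=\delta_0$ and $s,t>0$. Write $\mu=\mu(s,t)$ and $G=G_\mu(z)$. For $f\in C^3(\mathbb R)$ and $z\notin\mathbb R$,
$$\partial_s\partial_t\langle f,\mu\rangle=\frac14\iint\frac{(xf'(x))'-(yf'(y))'}{x-y}\,\mu(dx)\mu(dy),\qquad \partial_s\partial_tG=\frac12\,\partial_z\big(zG\,\partial_zG\big).$$

Difference quotients are always extended to the diagonal by continuity.

### Previous work

These are the main results of Song, Xiao and Yuan [SXY, Section 3, Theorems 4.1 and 4.2, Section 4.2]. See also the survey [SYY]. Our statements are stronger in two respects.

* In [SXY] the SPDE is stated for $(S,T)$ below a random point, introduced to exclude all eigenvalue collisions in $R$. Theorem 1 holds whenever $\lambda_i$ itself has no collision in $R$.
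* In [SXY] the convergence is in probability, and it assumes $\sup_d\|X_0\|_{\rm op}/\sqrt d<\infty$.

I know of no later proof of these theorems. One could shorten the derivation of the SPDE by quoting the two-parameter Itô calculus of Wong and Zakai [WZ] or Norris [N], but that moves the main work into the citation. At a single point $(s,t)$, the limit in Theorem 2(b) is Pastur's deformed semicircle law [P]. One-parameter functional versions appear in [RS] and [JPP].

### What is new

The contribution is the proofs. The table shows what they replace.

| Step | Proof in [SXY] | Proof here |
|---|---|---|
| Stochastic expansion | Strong martingale theory, an integral of the second kind, multidimensional Green formulas, three uses of Itô's formula | One orthogonality estimate and the chain rule |
| Eigenvalue calculus | Third-order perturbation formulas involving eigenvectors | Eigenvalues of a $2\times2$ matrix |
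| Tightness | A moment criterion for measure-valued fields, Hölder regularity, Fernique's theorem | Arzelà–Ascoli applied directly |
| Identification of the limit | Wigner's theorem and asymptotic freeness | One Grönwall inequality |

Several underlying ideas are classical.

* Testing an identity against Cameron–Martin shifts is the $S$-transform method of Kubo [K] and Bender [B]. Kim and Jeon [KJ] used white noise analysis for fractional sheets. Here we apply the test directly to Riemann sums, so no white noise theory is needed.
* The discretisation of $J$ goes back to Cairoli and Walsh [CW].
* Characteristics for the Cauchy transform go back to [P]. See [vSW] for a modern use.
* As in [SXY], we control increments by the Hoffman–Wielandt inequality.

### Standard facts used

Besides basic analysis and probability, including the elementary Itô integral, we use the following.

**(F1) Heat equation.** Let $N$ be standard Gaussian in $\mathbb R^m$, and let $P_vF(x)=\mathbb EF(x+\sqrt vN)$. Suppose $F$ and all its derivatives are bounded. Then $P_vF(x)$ is smooth for $v\ge0$, with $\partial_aP_vF=P_v\partial_aF$ and $\partial_vP_vF=P_v\mathcal AF$.

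**(F2) Cameron–Martin.** Let $h:R\to\mathbb R^m$ be smooth and vanish on the axes. Let $\mathbb P^h$ have the square-integrable density
$$\exp\Big(\iint_R\partial_s\partial_th\cdot dB-\tfrac12\iint_R|\partial_s\partial_th|^2\,ds\,dt\Big).$$
Under $\mathbb P^h$, the field $B-h$ consists of independent standard Brownian sheets.

**(F3) Hoffman–Wielandt** [AGZ, Lemma 2.1.19]. For symmetric matrices $Y$ and $Z$,
$$\sum_i(\lambda_i(Y)-\lambda_i(Z))^2\le\operatorname{Tr}\big((Y-Z)^2\big).$$

**(F4) The analytic definition of $\boxplus$** [BV]. Free convolution adds the $R$-transforms $G_\alpha^{-1}(c)-1/c$, and the $R$-transform of $\sigma_v$ is $vc$. Thus, for $w=iy$ with $y$ sufficiently large,
$$G_{\alpha\boxplus\sigma_v}\big(w+vG_\alpha(w)\big)=G_\alpha(w).$$

## 2. The Laplacian of an eigenvalue

By the implicit function theorem, $\lambda_i$ is smooth on the open set $U_i$ where it is simple. Put $V_i=\sum_{j\ne i}(\lambda_i-\lambda_j)^{-1}$. The first two identities below are Dyson's [D].

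**Lemma 4.** On $U_i\cap U_j$ we have $\nabla\lambda_i\cdot\nabla\lambda_j=2\delta_{ij}$. On $U_i$ we have
$$\mathcal A\lambda_i=V_i,\qquad \mathcal A^2\lambda_i=\sum_{j\ne i}\frac2{(\lambda_i-\lambda_j)^3}.$$

*Proof.* By continuity we may assume that all eigenvalues are simple. Orthogonal conjugation is an isometry that preserves eigenvalues, so we may compute at $\operatorname{diag}(\lambda_1,\dots,\lambda_d)$.

Adding $\varepsilon E_{kk}$ moves only $\lambda_k$, by $\sqrt2\,\varepsilon$. Adding $\varepsilon E_{kl}$ with $k<l$ changes only a $2\times2$ block, and moves $\lambda_k$ and $\lambda_l$ by $\pm\varepsilon^2/(\lambda_k-\lambda_l)+O(\varepsilon^4)$. This proves the first two identities.

By the chain rule, a smooth function $\Psi$ of the eigenvalues therefore satisfies
$$\mathcal A\Psi=\sum_k\Big(\frac{\partial^2\Psi}{\partial\lambda_k^2}+V_k\frac{\partial\Psi}{\partial\lambda_k}\Big),\qquad |\nabla\Psi|^2=2\sum_k\Big|\frac{\partial\Psi}{\partial\lambda_k}\Big|^2. \tag{2}$$
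In particular,
$$\mathcal A\frac1{\lambda_i-\lambda_j}=\frac4{(\lambda_i-\lambda_j)^3}-\frac{V_i-V_j}{(\lambda_i-\lambda_j)^2}
=\frac2{(\lambda_i-\lambda_j)^3}+\sum_{l\ne i,j}\frac1{(\lambda_i-\lambda_j)(\lambda_i-\lambda_l)(\lambda_j-\lambda_l)}.$$
Sum over $j\ne i$. As in [SXY], the double sum vanishes by antisymmetry in $j$ and $l$. ∎

## 3. Proof of Theorem 1

### The integrals

Write $Z(Q)$ for the increment of a field $Z$ over a rectangle $Q$. We call the increments of $B$ inside a region the *noise* in that region. An *integrand* is an $L^2$-continuous field $\phi$ such that $\phi(s,t)$ depends only on the noise in $[0,s]\times[0,t]$.

Let $\mathcal D_n$ be the $n$th dyadic grid of $R$. For a cell $Q$, let $\phi_Q$ be the value of $\phi$ at its lower left corner. As usual,
$$\iint\phi\,dZ=\lim_n\sum_{Q\in\mathcal D_n}\phi_Q\,Z(Q)\quad\text{in }L^2 .$$
The mixed integral $\iint\phi\,B_a(s,dt)\,ds$ is an Itô integral in $t$, followed by an $L^2$-valued Riemann integral in $s$. The other mixed integral is defined symmetrically. Thus all our integrals are $L^2$ limits, or iterated $L^2$ limits, of Riemann sums.

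Only the integral against $J_{ab}$ needs an argument. For $Q=(s,s']\times(t,t']$, put
$$Q^{\leftarrow}=(0,s]\times(t,t'],\qquad Q^{\downarrow}=(s,s']\times(0,t'],\qquad Y_Q=B_a(Q^{\leftarrow})\,B_b(Q^{\downarrow}).$$
The rectangles $Q^\leftarrow$, $Q^\downarrow$ and $[0,s]\times[0,t]$ are pairwise disjoint.

**Lemma 5.** For a bounded integrand $\phi$, the integral $\iint\phi\,dJ_{ab}$ exists and is the $L^2$ limit of $\sum_{Q\in\mathcal D_n}\phi_QY_Q$.

*Proof.* We have
$$Y_Q=B_a(s,t')\,B_b\big((s,s']\times(0,t']\big)-B_a(s,t)\,B_b\big((s,s']\times(0,t]\big)-B_a(s,t)\,B_b(Q).$$
When we sum over cells, the first two terms telescope in each column, and we obtain the Riemann sums of (1). Hence, for every dyadic cell $D$,
$$\sum_{Q\in\mathcal D_n,\ Q\subset D}Y_Q\longrightarrow J_{ab}(D)\quad\text{in }L^2. \tag{3}$$

For each $Q\in\mathcal D_n$, let $\xi_Q$ be bounded and depend only on the noise in $[0,s]\times[0,t]$, where $(s,t)$ is the lower left corner of $Q$. Consider a product $\xi_QY_Q\,\xi_{Q'}Y_{Q'}$.

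* If $Q'$ lies in a column to the right of $Q$, the centred factor $B_b(Q'^{\downarrow})$ is independent of the rest of the product.
* If $Q'$ lies above $Q$ in the same column, the same is true of $B_a(Q'^{\leftarrow})$.

So the variables $\xi_QY_Q$ are orthogonal. Also $Y_Q$ is independent of $\xi_Q$, and $\mathbb EY_Q^2\le ST|Q|$. Therefore
$$\Big\|\sum_Q\xi_QY_Q\Big\|_2\le ST\max_Q\|\xi_Q\|_2 .$$

For $n\ge k$, take $\xi_Q=\phi_Q-\phi_D$, where $Q\subset D\in\mathcal D_k$. By (3) and the uniform $L^2$-continuity of $\phi$,
$$\lim_{k\to\infty}\limsup_{n\to\infty}\Big\|\sum_{Q\in\mathcal D_n}\phi_QY_Q-\sum_{D\in\mathcal D_k}\phi_DJ_{ab}(D)\Big\|_2=0 .$$
Both sequences are therefore Cauchy, with the same limit. ∎

### Itô's formula from the chain rule

**Proposition 6.** For $F\in C_c^\infty(\mathbb R^m)$, almost surely,
$$F(X(S,T))-F(X_0)=I(F)+\iint_R\big(\mathcal AF+st\,\mathcal A^2F\big)(X(s,t))\,ds\,dt. \tag{4}$$

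*Proof.* **Step 1: it suffices to compare expectations under each $\mathbb P^h$.** Let $Z\in L^2$ be the difference of the two sides, and suppose $\mathbb E^hZ=0$ for all $h$ in (F2). Let $\eta_1,\eta_2,\dots$ be the Wiener integrals of a smooth orthonormal basis of $L^2(R;\mathbb R^m)$. Then
$$\mathbb E\big[Ze^{\theta_1\eta_1+\dots+\theta_n\eta_n}\big]=0\quad\text{for all }\theta\in\mathbb R^n.$$
Uniqueness of Laplace transforms gives $\mathbb E[Z\mid\eta_1,\dots,\eta_n]=0$. The $\eta_k$ generate $B$, so letting $n\to\infty$ gives $Z=0$.

**Step 2: the integrals.** Fix $h$. For a bounded integrand $\phi$, the function $\bar\phi=\mathbb E^h\phi$ is continuous on $R$.

In each term of our Riemann sums, the factors depend on the noise in disjoint rectangles. (For $J_{ab}$ we use the sums of Lemma 5.) By (F2), these factors are independent under $\mathbb P^h$, and $\mathbb E^hB_a(Q)=h_a(Q)$. For example,
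$$\mathbb E^h[\phi_QY_Q]=\bar\phi(s,t)\,\big(h_a(s,t')-h_a(s,t)\big)\,\big(h_b(s',t')-h_b(s,t')\big).$$
Since $\mathbb E^h$ is continuous on $L^2(\mathbb P)$, we may pass to the limit:
$$\begin{aligned}
\mathbb E^h\!\iint\phi\,dB_a&=\iint\bar\phi\;\partial_s\partial_th_a\,ds\,dt,&
\mathbb E^h\!\iint\phi\,dJ_{ab}&=\iint\bar\phi\;\partial_th_a\,\partial_sh_b\,ds\,dt,\\
\mathbb E^h\!\iint\phi\,B_a(s,dt)\,ds&=\iint\bar\phi\;\partial_th_a\,ds\,dt,&
\mathbb E^h\!\iint\phi\,B_a(ds,t)\,dt&=\iint\bar\phi\;\partial_sh_a\,ds\,dt.
\end{aligned}\tag{5}$$

**Step 3: the chain rule.** By (F2),
$$[F](s,t):=\mathbb E^hF(X(s,t))=(P_{st}F)\big(X_0+h(s,t)\big).$$
By (F1),
$$\partial_t[F]=s[\mathcal AF]+\sum_a[\partial_aF]\,\partial_th_a,\qquad
\partial_s[F]=t[\mathcal AF]+\sum_b[\partial_bF]\,\partial_sh_b .$$
Differentiate the first identity in $s$, applying the second to $\mathcal AF$ and to $\partial_aF$:
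$$\begin{aligned}
\partial_s\partial_t[F]={}&\sum_a[\partial_aF]\,\partial_s\partial_th_a+\sum_{a,b}[\partial_a\partial_bF]\,\partial_th_a\,\partial_sh_b\\
&+\sum_a[\partial_a\mathcal AF]\,(t\,\partial_th_a+s\,\partial_sh_a)+[\mathcal AF]+st\,[\mathcal A^2F].
\end{aligned}$$
Now integrate over $R$. Since $[F]=F(X_0)$ on the axes, the left side becomes the $\mathbb P^h$-expectation of the left side of (4). By (5), the right side becomes the $\mathbb P^h$-expectation of the right side of (4). ∎

### Localisation

Consider the compact subsets
$$K_n=\{Y:\ |Y|\le n,\ \ |\lambda_i(Y)-\lambda_j(Y)|\ge1/n\text{ for all }j\ne i\}$$
of $U_i$. Choose $F_n\in C_c^\infty(\mathbb R^m)$ equal to $\lambda_i$ near $K_n$. Since $X(R)$ is compact, the events $\{X(R)\subset K_n\}$ increase to $\Omega_i$.

On the $n$th event, the Riemann sums for $I(\lambda_i)$ and $I(F_n)$ coincide. So $I(\lambda_i)$ is well defined on $\Omega_i$ through limits in probability, and it equals $I(F_n)$ on the $n$th event. This agrees with the definition by cutoffs in [SXY].

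Apply Proposition 6 to $F_n$ and insert the values of $\mathcal A\lambda_i$ and $\mathcal A^2\lambda_i$ from Lemma 4. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

This section does not use Section 3. We metrise $\mathcal P(\mathbb R)$ by
$$\rho(\alpha,\beta)=\sup\{|\langle f,\alpha-\beta\rangle|:\ |f|\le1,\ \operatorname{Lip}f\le1\}.$$

### Tightness

Let $\omega_a(\delta)$ be the modulus of continuity of $B_a$ on $R$. Put
$$M_d(\delta)=\frac2{d^2}\sum_{a=1}^m\omega_a(\delta)^2,\qquad \kappa(\delta)=\mathbb E\,\omega_1(\delta)^2 .$$
Then $\mathbb EM_d(\delta)=(1+1/d)\,\kappa(\delta)$. Doob's inequality, applied in each parameter, gives $\mathbb E\sup_R|B_1|^4<\infty$. So $\kappa(\delta)\to0$ as $\delta\to0$, by dominated convergence.

Let $f$ be $1$-Lipschitz and $|p-q|\le\delta$. By Cauchy–Schwarz and (F3),
$$|\langle f,L_d(p)-L_d(q)\rangle|^2\le d^{-2}\operatorname{Tr}\big((X(p)-X(q))^2\big)\le M_d(\delta). \tag{6}$$

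*Proof of (a).* Rescale $\varphi$ to be $1$-Lipschitz, and put $C=\sup_d\langle\varphi,L_d(0,0)\rangle$. Let $\delta_0=\operatorname{diam}R$. For $k\ge1$, choose $\delta_k>0$ with $\kappa(\delta_k)\le4^{-k}$. The variables
$$W_d=\sum_{k\ge0}2^kM_d(\delta_k)$$
have bounded expectations, so $\sup_d\mathbb P(W_d>K)\to0$ as $K\to\infty$.

On $\{W_d\le K\}$, inequality (6) gives two properties.

* The map $L_d$ takes values in the compact set $\{\alpha:\langle\varphi,\alpha\rangle\le C+\sqrt K\}$.
* For every $k$, we have $\rho(L_d(p),L_d(q))^2\le2^{-k}K$ whenever $|p-q|\le\delta_k$.

By Arzelà–Ascoli, the maps with these two properties form a compact set. ∎

### The limit at one point

Put
$$H(f,\alpha)=\frac12\iint\frac{f'(x)-f'(y)}{x-y}\,\alpha(dx)\,\alpha(dy).$$
For $f_z(x)=(z-x)^{-1}$, the difference quotient equals $f_z(x)f_z(y)^2+f_z(x)^2f_z(y)$. Hence
$$H(f_z,\alpha)=-G_\alpha(z)\,G_\alpha'(z). \tag{7}$$

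The next estimate gives concentration and identifies the limit in one step.

**Proposition 7.** Let $v=st$, $\operatorname{Im}w\ge1+v$ and $c_d=G_{L_d(0,0)}(w)$. For every initial matrix $X_0$,
$$\mathbb E\,\big|G_{L_d(s,t)}(w+vc_d)-c_d\big|^2\le\frac{e^{3v}-1}{d^2}.$$

*Proof.* For a matrix $Y$ with simple spectrum, put $x_k=\lambda_k(Y)/\sqrt d$ and $L=d^{-1}\sum_k\delta_{x_k}$. By (2) and symmetrisation,
$$\mathcal A\langle f,L\rangle=\frac1{d^2}\sum_kf''(x_k)+\frac1{d^2}\sum_{k\ne l}\frac{f'(x_k)}{x_k-x_l}=H(f,L)+\frac1{2d}\langle f'',L\rangle .$$
We apply this to
$$g(Y,z)=\langle f_z,L\rangle=d^{-1}\operatorname{Tr}\big((z-Y/\sqrt d)^{-1}\big).$$
For $\operatorname{Im}z\ge1$, this function is smooth at every $Y$, and all its derivatives are bounded. Let primes on $g$ denote $z$-derivatives. By (7) and (2),
$$\mathcal Ag=-gg'+\frac{g''}{2d},\qquad|\nabla g|^2\le\frac2{d^2},\qquad|g'|\le1,\qquad|g''|\le2 .$$
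By continuity these relations hold for all $Y$.

Since $|c_d|\le1$, the segment $w+rc_d$, $0\le r\le v$, stays in $\{\operatorname{Im}z\ge1\}$. Put $u(r,Y)=g(Y,w+rc_d)-c_d$. Then
$$(\partial_r+\mathcal A)u=c_d\,g'-gg'+\frac{g''}{2d}=-ug'+\frac{g''}{2d}.$$
Consequently
$$(\partial_r+\mathcal A)|u|^2=2\operatorname{Re}\big(\bar u\,(\partial_r+\mathcal A)u\big)+|\nabla u|^2\le2|u|^2+\frac{2|u|}d+\frac2{d^2}\le3|u|^2+\frac3{d^2}.$$

Let $\psi(r)=\mathbb E|u(r,X_0+\sqrt rN)|^2$. Then $\psi(0)=0$, and (F1) gives $\psi'\le3\psi+3d^{-2}$. Hence $\psi(v)\le(e^{3v}-1)d^{-2}$. This is the claim, because $X(s,t)$ has the law of $X_0+\sqrt vN$. ∎

Now assume $L_d(0,0)\to\mu_0$, and fix $(s,t)$. Let $w=iy$ with $y$ a large rational, so that $c_d\to c:=G_{\mu_0}(w)$. The bound in Proposition 7 is summable in $d$, and Cauchy transforms are $1$-Lipschitz on $\{\operatorname{Im}z\ge1\}$. So, almost surely, for all such $y$,
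$$G_{L_d(s,t)}(w+vc)\longrightarrow c=G_{\mu(s,t)}(w+vc),$$
where the equality is (F4).

The points $iy+vG_{\mu_0}(iy)$ used here are dense in a nonconstant continuous curve, so they accumulate in the upper half-plane. By the identity theorem, every vague limit point of $L_d(s,t)$ has the same Cauchy transform as $\mu(s,t)$, and so equals $\mu(s,t)$. Vague convergence to a probability measure is weak convergence. Thus
$$\text{for each }p\in R,\qquad\rho(L_d(p),\mu(p))\to0\quad\text{almost surely.} \tag{8}$$

### Uniform convergence

*Proof of (b).* The variables $\omega_a(\delta)^2$ are independent and identically distributed, with finite variance. So $\operatorname{Var}M_d(\delta)=O(d^{-2})$. This is summable, and hence $M_d(\delta)\to\kappa(\delta)$ almost surely.

By (6) and (8), $\rho(\mu(p),\mu(q))^2\le\kappa(\delta)$ whenever $|p-q|\le\delta$. In particular, $\mu$ is continuous. Apply (8) at the points of a finite $\delta$-net of $R$ and use (6) again. This gives
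$$\limsup_{d\to\infty}\ \sup_{p\in R}\rho(L_d(p),\mu(p))\le2\sqrt{\kappa(\delta)}\quad\text{almost surely.}$$
Let $\delta\to0$ along a sequence. ∎

## 5. Proof of Theorem 3

Here $\mu(s,t)=\sigma_v$ with $v=st$. For $k\in C^1(\mathbb R)$,
$$\langle xk,\sigma_v\rangle=v\iint\frac{k(x)-k(y)}{x-y}\,\sigma_v(dx)\,\sigma_v(dy).$$
For $k=x^n$, this is the Catalan recursion for the semicircle moments. The general case follows by polynomial approximation in $C^1$ on the support.

Scaling gives $v\,\partial_v\langle f,\sigma_v\rangle=\frac12\langle xf',\sigma_v\rangle$. On functions of $v=st$, we have $st\,\partial_s\partial_t=(v\partial_v)^2$. Therefore
$$\partial_s\partial_t\langle f,\mu\rangle=\frac1{4v}\big\langle x(xf')',\sigma_v\big\rangle=\frac12H(xf',\mu),$$
which is the first equation.

For the second, take $f=f_z$. Since $xf_z'(x)=-\partial_z\big(zf_z(x)\big)$, identity (7) gives
$$\partial_s\partial_tG=-\tfrac12\,\partial_z\big(zH(f_z,\mu)\big)=\tfrac12\,\partial_z\big(zG\,\partial_zG\big).\qquad∎$$

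## 6. Remarks

1. The proof of Theorem 2(a) does not use independence of the sheets. It also applies to random initial matrices, provided $\langle\varphi,L_d(0,0)\rangle$ is bounded in probability.
2. The Green formulas for general strong martingales [SXY, Theorems 2.5 and 2.6] serve there as tools for deriving the SPDE. We bypass them and do not reprove them.
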